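\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GL}{{\rm GL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A sign operator and ratios of motivic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 14C30}

\begin{abstract}
We give an elementary proof of the theorem of Bhagwat and Raghuram on the ratio $c^+/c^-$ of Deligne's periods of a tensor product of motives. In the absence of a middle Hodge type, this ratio is a determinant of the operator which multiplies $H^{p,q}$ by the sign of $q-p$, and the theorem reduces to the determinant of a block diagonal matrix. The same computation handles totally real base fields and ranks of equal parity.
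\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{An example of rank two}

Consider the motive $M$ of a primitive cusp form of weight $k\ge 2$ with rational Fourier coefficients. Its Betti realization has a basis $e^+,e^-$ on which complex conjugation acts by $\rho e^\pm=\pm e^\pm$. The cusp form gives a class
\[
\omega \ = \ u^+e^+ + u^-e^-
\]
of Hodge type $(k-1,0)$. Up to normalization, $u^\pm$ are the periods in Shimura's theorem \cite{Sh} on critical values. Let $J$ be the linear map with $J\omega=-\omega$ and $J\rho\omega=\rho\omega$. Adding these two equations gives
\[
Je^+ \ = \ -\frac{u^-}{u^+}\,e^-.
\]
Deligne's periods $c^\pm(M)$ are the coordinates of $e^\pm$ in the quotient by $\omega$, so their ratio is also $-u^-/u^+$. Thus one can read off $c^+(M)/c^-(M)$ from $J$, without knowing either period.

\subsection{The theorem of Bhagwat and Raghuram}

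According to Deligne's conjecture \cite{De}, the ratio $c^+/c^-$ controls the quotient of two consecutive critical values of a motivic $L$-function. Harder and Raghuram \cite{HR} studied such quotients for $\GL_n\times\GL_{n'}$, with $n$ even and $n'$ odd, and found that only a period of the first factor intervenes. The motivic counterpart is the main theorem of Bhagwat and Raghuram \cite[\S 3.1]{BR}. Take pure motives $M$ of even rank and $M'$ of odd rank, over $\Q$ and with coefficients in a number field $\E$, whose Hodge numbers are at most one and whose tensor product is critical. Then
\begin{equation}\label{eqn:BR}
\frac{c^+(M\otimes M')}{c^-(M\otimes M')} \ = \ \left(\frac{c^+(M)}{c^-(M)}\right)^{\epsilon(M')}
\quad\text{in } (\E\otimes_\Q\C)^\times/\E^\times,
\end{equation}
where $\epsilon(M')$ is the eigenvalue of $\rho$ on the middle Hodge type of $M'$.

The proof in \cite{BR} views the periods as values of polynomials which transform by characters under a parabolic subgroup and under the centralizer of $\rho$. It compares these characters, using Yoshida's description of them for a tensor product, and concludes by his uniqueness theorem \cite[Proposition 12 and Theorem 1]{Yo}. Bhagwat \cite{Bh} later deduced (\ref{eqn:BR}) from expressions for $c^\pm(M\otimes M')$ as monomials in Yoshida's invariants. Deligne and Raghuram \cite{DR} extended Yoshida's method to motives with a multilinear structure, tensor products among them, by working with equivariant functions on a torsor of isomorphisms between the Betti and de~Rham realizations.

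\subsection{A direct approach}

{\it Our aim is to prove (\ref{eqn:BR}) using only the multiplicativity of determinants.} The operator $J$ makes sense for every motive without middle Hodge type, and $c^+/c^-$ is its determinant from the $+1$ eigenspace of $\rho$ to the $-1$ eigenspace. The operator attached to $M\otimes M'$ differs from $J\otimes 1$ only by signs. Finally, $J\otimes 1$ is made up of $d^+(M')$ copies of the matrix of $J$ and $d^-(M')$ copies of its inverse. This is the whole proof. It needs no invariant theory, no auxiliary periods and no bound on the Hodge numbers. Unlike \cite{Yo} and \cite{Bh}, it gives no formula for the two periods separately.

Some of the ingredients have close relatives in earlier work. Deligne and Raghuram point out in \cite[\S 2.3]{DR} that, without a middle Hodge type, the maps defining $c^+$ and $c^-$ have a common target; Lemma~\ref{lem:ratio} is a small step from that remark. The relative periods of \cite{HR} are likewise defined by a transcendental isomorphism between two eigenspaces. For motives over a CM field, a direct comparison of $c^+$ with $c^-$ is made by Harris and Lin \cite[\S 2]{HL}. What we offer as new is the comparison with $J\otimes 1$ and the resulting proof.

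Definitions and the lemma are in \S\ref{sec:prelim}, and the main theorem is proved in \S\ref{sec:main}. The remaining period relations of \cite{BR} are derived from the same computation: those over a totally real field in \S\ref{sec:real}, and those for ranks of equal parity in \S\ref{sec:parity}.

\section{Critical motives, periods, and the sign operator}
\label{sec:prelim}

\subsection{Critical motives}
\label{sec:critical}

As in \cite{De} and \cite{BR}, motives enter only through their realizations. Put $R=\E\otimes_\Q\C$, and write $\sim$ for equality in $R^\times/\E^\times$. Let $M$ be a motive over $\Q$ with coefficients in $\E$, pure of weight $w$. The free $R$-module $V=H_B(M)\otimes_\Q\C$ carries the $R$-linear involution $\rho$ induced by complex conjugation (Deligne's $F_\infty$). Its eigenspaces are $V^\pm=H_B^\pm(M)\otimes_\Q\C$, of ranks $d^\pm(M)$. We index the Hodge decomposition by $n=q-p$:
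\[
V=\bigoplus_{n\in\Z}V_n,\qquad V_{q-p}=H^{p,q}(M)\quad (p+q=w),\qquad \rho V_n=V_{-n}.
\]
Here $V_n=0$ if $n\not\equiv w \pmod 2$. The symbols $V_{>0}$, $V_{\le 0}$, etc., denote the evident partial sums. The comparison isomorphism $V\cong H_{DR}(M)\otimes_\Q\C$ identifies $V_{\le w-2p}$ with $F^p\otimes_\Q\C$, where $F^\bullet$ is the Hodge filtration by $\E$-subspaces. In particular $V_{w-2p}\cong \gr_F^p\otimes_\Q\C$ is free over $R$.

Since $\rho$ exchanges $V_{>0}$ and $V_{<0}$, we have
\[
t(M) \ := \ d^+(M)-d^-(M) \ = \ \Tr(\rho\,|\,V) \ = \ \Tr(\rho\,|\,V_0).
\]
In the terminology of \cite{BR}, $M$ is {\it critical} when $\rho$ acts on the middle Hodge type $V_0$ by a scalar $\epsilon(M)=\pm1$; the case $V_0=0$ is included. Then $t(M)=\epsilon(M)\rk V_0$, so that
\begin{equation}\label{eqn:middle}
V_0=0 \quad\Longleftrightarrow\quad M \text{ is critical and } t(M)=0.
\end{equation}
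Note also that $\rk V_0\equiv\rk V \pmod 2$. Suppose that the Hodge numbers are at most one. If $M$ has even rank, then $V_0=0$. If $M$ has odd rank, then $V_0$ has rank one and $\rho$ acts on it by its trace, so $M$ is critical with $\epsilon(M)=t(M)$.

\subsection{Periods and the sign operator}
\label{sec:sign}

Assume that $V_0=0$; periods of other critical motives will not be needed until \S\ref{sec:odd}. The maps
\begin{equation}\label{eqn:half}
V_{>0}\longrightarrow V^\pm,\qquad x\longmapsto x\pm\rho x,
\end{equation}
are isomorphisms. Hence so are the projections
\[
I^\pm:\ V^\pm\longrightarrow V/V_{<0} \ \cong \ (H_{DR}(M)/F^{>w/2})\otimes_\Q\C.
\]
By definition \cite[1.7, 2.6]{De}, the period $c^\pm(M)$ is the determinant of $I^\pm$ in $\E$-bases of $H_B^\pm(M)$ and $H_{DR}(M)/F^{>w/2}$.

The {\it sign operator} $J_V$ is multiplication by $\sgn(n)$ on $V_n$. It satisfies $J_V^2=1$ and $J_V\rho=-\rho J_V$, so it exchanges $V^+$ and $V^-$. Given bases of $V^\pm$, put
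\[
\Delta(V) \ = \ \det\bigl(J_V:V^+\to V^-\bigr).
\]
Unless we say otherwise, these bases are $\E$-bases of $H_B^\pm(M)$.

\begin{lemma}\label{lem:ratio}
If $V_0=0$, then $c^+(M)/c^-(M)\sim\Delta(V)$.
\end{lemma}

\begin{proof}
For all $v\in V$ we have $v-J_Vv\in V_{<0}$. Hence $I^+=I^-\circ J_V$ on $V^+$. Take determinants.
\end{proof}

\subsection{Tensor products}

For a second pure motive $M'$, let $V'$ be the corresponding module. The module attached to $M\otimes M'$ is $W=V\otimes_RV'$, with involution $\rho\otimes\rho$ and grading $W_n=\bigoplus_{a+b=n}V_a\otimes V'_b$. Thus $t(M\otimes M')=t(M)t(M')$, and
\begin{equation}\label{eqn:eigen}
\begin{split}
W^+ \ &= \ (V^+\otimes V'^+)\ \oplus\ (V^-\otimes V'^-),\\
W^- \ &= \ (V^-\otimes V'^+)\ \oplus\ (V^+\otimes V'^-).
\end{split}
\end{equation}
We give $W^\pm$ the bases formed by the products $v\otimes v'$ of basis vectors. The summands are taken in the order displayed, and within each summand the products are grouped according to $v'$.

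\section{The period relation over $\Q$}
\label{sec:main}

\subsection{}
The argument does not see the size of the Hodge numbers, so we state the theorem without restricting them (compare \cite[\S\S 3.3, 5.2]{BR}).

\begin{theorem}\label{thm:main}
Consider two pure motives $M$, $M'$ over $\Q$, with coefficients in $\E$, such that
\begin{enumerate}
\item $M$ has no middle Hodge type;
\item $M\otimes M'$ is critical.
\end{enumerate}
Then
\[
\frac{c^+(M\otimes M')}{c^-(M\otimes M')} \ \sim \ \left(\frac{c^+(M)}{c^-(M)}\right)^{d^+(M')-d^-(M')}.
\]
\end{theorem}

Under the hypotheses of (\ref{eqn:BR}), condition (1) holds and the exponent is $\epsilon(M')$, by the end of \S\ref{sec:critical}. So (\ref{eqn:BR}) is a special case.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We have $t(M\otimes M')=t(M)t(M')=0$, so $W_0=0$ by (\ref{eqn:middle}). By Lemma~\ref{lem:ratio} it suffices to show that
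\begin{equation}\label{eqn:key}
\Delta(W) \ = \ (-1)^N\,\Delta(V)^{\rk V'^+-\rk V'^-},
\qquad N=\sum_{a<0<a+b}\rk (V_a\otimes V'_b).
\end{equation}

On a nonzero summand $V_a\otimes V'_b$, neither $a$ nor $a+b$ vanishes. There $J_W$ acts by $\sgn(a+b)$ and $J_V\otimes1$ acts by $\sgn(a)$. Therefore
\[
J_W=(J_V\otimes 1)\circ S,\qquad\text{where } S=\sgn(a)\sgn(a+b)\ \text{ on } V_a\otimes V'_b.
\]
The last sign is the same for $(a,b)$ and $(-a,-b)$, so $S$ commutes with $\rho$. It thus preserves $W^+$ and commutes with the isomorphism $W_{>0}\to W^+$ of (\ref{eqn:half}). Hence
\[
\det(S\,|\,W^+) \ = \ \det(S\,|\,W_{>0}) \ = \ (-1)^N.
\]

Let $A$ be the matrix of $J_V:V^+\to V^-$. Since $J_V^2=1$, the matrix of $J_V:V^-\to V^+$ is $A^{-1}$. By (\ref{eqn:eigen}), the matrix of $J_V\otimes1:W^+\to W^-$ is block diagonal, with $\rk V'^+$ blocks $A$ and $\rk V'^-$ blocks $A^{-1}$. As $\det A=\Delta(V)$, this proves (\ref{eqn:key}). \qed

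\subsection{}
\label{sec:scope}
For later use, note that no rational structure appears in the proof of (\ref{eqn:key}). The identity holds for any graded $R$-modules $V,V'$ of finite rank with free graded pieces, equipped with involutions reversing the gradings and with $R$-bases of the eigenspaces, provided that $V_0=0$ and $(V\otimes V')_0=0$. It also holds with $\C$ in place of $R$.

\section{The period relation over a totally real field}
\label{sec:real}

\subsection{Periods at a real place}

Let $M$ be a pure motive over a totally real field $\F$, with coefficients in $\E$. Each embedding $\sigma:\F\to\C$ gives a graded module $V_\sigma=H_B(\sigma,M)\otimes_\Q\C$ with an involution $\rho_\sigma$, whose trace we call $t(\sigma,M)$. As in \cite[\S 4.1]{BR}, we take the Hodge components to be free over $R$; Remark~\ref{rem:nonfree} deals with the general case. If $M$ is critical, each $\rho_\sigma$ is a scalar on the middle Hodge type of $V_\sigma$.

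Suppose that no $V_\sigma$ has a middle Hodge type. Then $H_{DR}(M)/F^{>w/2}$ has the same dimension, half the rank of $M$, over each field factor of $\E\otimes\F$, so it is free. Fix an $\E\otimes\F$-basis of it. The periods $c^\pm(\sigma,M)$ are the determinants of
\[
V_\sigma^\pm\longrightarrow (H_{DR}(M)/F^{>w/2})\otimes_{\F,\sigma}\C
\]
in this basis and in $\E$-bases of $H_B^\pm(\sigma,M)$. Each of them is defined only modulo $(\E\otimes\sigma(\F))^\times$. {\it We use the same de~Rham basis for both signs.} Their ratio is then defined modulo $\E^\times$, and the proof of Lemma~\ref{lem:ratio} gives
\begin{equation}\label{eqn:local}
c^+(\sigma,M)/c^-(\sigma,M) \ \sim \ \Delta(V_\sigma).
\end{equation}

\subsection{Local and global relations}

\begin{theorem}\label{thm:real}
Consider two pure motives $M$, $M'$ over $\F$, with coefficients in $\E$, such that $M$ has no middle Hodge type at any $\sigma$ and $M\otimes M'$ is critical.
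\begin{enumerate}
\item[(i)] For every $\sigma$,
\[
\frac{c^+(\sigma,M\otimes M')}{c^-(\sigma,M\otimes M')} \ \sim \
\left(\frac{c^+(\sigma,M)}{c^-(\sigma,M)}\right)^{t(\sigma,M')}.
\]
\item[(ii)] For the restriction of scalars to $\Q$,
\[
\frac{c^+(\Res_{\F/\Q}(M\otimes M'))}{c^-(\Res_{\F/\Q}(M\otimes M'))} \ \sim \
\prod_\sigma\left(\frac{c^+(\sigma,M)}{c^-(\sigma,M)}\right)^{t(\sigma,M')}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The trace of $\rho_\sigma$ on $W_\sigma=V_\sigma\otimes V'_\sigma$ is zero, so $W_\sigma$ has no middle Hodge type, as in (\ref{eqn:middle}). Now (i) follows from (\ref{eqn:key}) and (\ref{eqn:local}). The module attached to $\Res_{\F/\Q}(M\otimes M')$ is $\bigoplus_\sigma W_\sigma$, compatibly with the Betti $\E$-structures, the gradings and the involutions. By Lemma~\ref{lem:ratio}, the left side of (ii) is therefore $\sim\prod_\sigma\Delta(W_\sigma)$, and (ii) follows from (i).
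\end{proof}

When $M$ has even rank, $M'$ has odd rank and the Hodge numbers are at most one, $t(\sigma,M')$ is the eigenvalue of $\rho_\sigma$ on the middle Hodge type of $M'$, and we recover the theorem of \cite[\S 4.2]{BR}. There the relations are stated modulo larger groups, and a refinement of (ii) modulo $\E^\times$ is proposed on the basis of a conjecture of Panchishkin \cite{Pa}. With the ratios normalized as above, no conjecture is needed.

\begin{remark}\label{rem:nonfree}
If the Hodge components are not free over $R$, apply (\ref{eqn:key}) separately at each embedding $\tau:\E\to\C$. The integer $N$ depends only on the dimensions of the graded pieces of $H_{DR}(M)$ and $H_{DR}(M')$ over the field factor of $\E\otimes\F$ through which $\tau\otimes\sigma$ factors. So the sign in (\ref{eqn:key}) becomes $(1\otimes\sigma)(s)$, for a single element $s\in\E\otimes\F$ with $s^2=1$. Thus (i) holds modulo $(\E\otimes\sigma(\F))^\times$. Part (ii) is unchanged, because $\prod_\sigma(1\otimes\sigma)(s)$ is the norm of $s$ to $\E$, which is $\pm1$.
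\end{remark}

\section{Comments on ranks of equal parity}
\label{sec:parity}

We return to motives over $\Q$.

\subsection{Two motives of even rank}

If neither $M$ nor $M'$ has a middle Hodge type and $M\otimes M'$ is critical, the exponent in Theorem~\ref{thm:main} is zero. Hence
\[
c^+(M\otimes M') \ \sim \ c^-(M\otimes M').
\]
This relation is due to Yoshida \cite[Corollary 1, p.~1188]{Yo}; see also \cite[\S 5.1]{BR} and \cite{DR}.

\subsection{Two motives of odd rank}
\label{sec:odd}

Let $M$ be critical with $V_0\ne0$, and put $\epsilon=\epsilon(M)$. Its periods $c^\pm(M)$ are the determinants, in Betti and de~Rham $\E$-bases, of the projections
\begin{align*}
I^{\epsilon}&:\ V^{\epsilon}\longrightarrow V/V_{<0}\ \cong\ (H_{DR}(M)/F^{>w/2})\otimes_\Q\C,\\
I^{-\epsilon}&:\ V^{-\epsilon}\longrightarrow V/V_{\le0}\ \cong\ (H_{DR}(M)/F^{w/2})\otimes_\Q\C.
\end{align*}
For odd ranks and Hodge numbers at most one, we have $t(M)=\epsilon(M)$ and $t(M')=\epsilon(M')$, and the following is the theorem of \cite[\S 5.3]{BR}.

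\begin{theorem}\label{thm:odd}
If $M$, $M'$ and $M\otimes M'$ are all critical, then
\[
\frac{c^+(M\otimes M')}{c^-(M\otimes M')} \ \sim \
\left(\frac{c^+(M)}{c^-(M)}\right)^{t(M')}\left(\frac{c^+(M')}{c^-(M')}\right)^{t(M)}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and symmetry, we may assume that $V_0$ and $V'_0$ are nonzero. We shall split off the middle Hodge types and apply (\ref{eqn:key}) to what remains.

Put $r(V)=\det I^+/\det I^-$, computed with de~Rham $\E$-bases but with arbitrary $R$-bases of $V^\pm$. Define $r(V')$ and $r(W)$ likewise, using product bases for $W$. Changing the bases of $V^\pm$ by matrices of determinants $g^\pm$ multiplies $r(V)$ by $g^+/g^-$. By (\ref{eqn:eigen}), it multiplies $r(W)$ by $(g^+/g^-)^{t(M')}$. The same holds with the two factors exchanged. So the desired relation
\[
r(W)\ \sim\ r(V)^{t(M')}\,r(V')^{t(M)}
\]
may be checked in any $R$-bases of $V^\pm$ and $V'^\pm$.

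Let $U=V_{>0}\oplus V_{<0}$, so that $V^\epsilon=U^\epsilon\oplus V_0$ and $V^{-\epsilon}=U^{-\epsilon}$. The modules $U^\pm$ are free by (\ref{eqn:half}). Call bases of $V^\pm$ {\it adapted} if they are made up of bases of $U^\pm$ and of a basis of $V_0\cong\gr_F^{w/2}\otimes_\Q\C$ coming from an $\E$-basis of $\gr_F^{w/2}$. In adapted bases, $I^\epsilon$ maps $V_0$ onto the submodule $\gr_F^{w/2}\otimes_\Q\C$ of its target with determinant in $\E^\times$, and on the quotients it induces the projection $U^\epsilon\to V/V_{\le0}$. So for both signs we have $\det I^\pm\sim\det(U^\pm\to V/V_{\le0})$. The proof of Lemma~\ref{lem:ratio} now gives
\begin{equation}\label{eqn:adapted}
r(V)\ \sim\ \Delta(U).
\end{equation}

Choose adapted bases for $V$ and $V'$. For $a\neq0$, the involution $\rho$ exchanges the summands $V_a\otimes V'_{-a}$ and $V_{-a}\otimes V'_a$ of $W_0$. Since it is a scalar on $W_0$, these summands vanish. Thus
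\[
W_0=V_0\otimes V'_0,\qquad W_{>0}\oplus W_{<0}=(U\otimes V')\oplus(V_0\otimes U').
\]
Correspondingly, the middle graded piece of $H_{DR}(M\otimes M')$ is the tensor product over $\E$ of those of $H_{DR}(M)$ and $H_{DR}(M')$. So the product bases of $W^\pm$ are adapted. Apply (\ref{eqn:adapted}) to $W$, and then apply (\ref{eqn:key}) to the pairs $(U,V')$ and $(U',V_0)$, as \S\ref{sec:scope} allows. Reordering a basis only changes a sign, and $\Tr(\rho\,|\,V_0)=t(M)$, so
\[
r(W)\ \sim\ \Delta(U\otimes V')\,\Delta(U'\otimes V_0)\ \sim\ \Delta(U)^{t(M')}\,\Delta(U')^{t(M)}.
\]
By (\ref{eqn:adapted}) for $V$ and $V'$, this is the desired relation.
\end{proof}

\begin{thebibliography}{HaRa11}

\bibitem[Bha15]{Bh}
Bhagwat, C., {\it On Deligne's periods for tensor product motives.}
C. R. Math. Acad. Sci. Paris 353 (2015), no.~3, 191--195.

\bibitem[BhRa13]{BR}
Bhagwat, C., and Raghuram, A., {\it Ratios of periods for tensor product motives.}
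Math. Res. Lett. 20 (2013), no.~4, 615--628; arXiv:1209.6483.

\bibitem[Del79]{De}
Deligne, P., {\it Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales.}
Proc. Sympos. Pure Math. 33, Part 2, 313--346, Amer. Math. Soc., 1979.

\bibitem[DeRa25]{DR}
Deligne, P., and Raghuram, A., {\it Motives, periods, and functoriality.}
Tunis. J. Math. 7 (2025), no.~1, 131--165; arXiv:2403.03342.

\bibitem[HaRa11]{HR}
Harder, G., and Raghuram, A., {\it Eisenstein cohomology and ratios of critical values of Rankin--Selberg $L$-functions.}
C. R. Math. Acad. Sci. Paris 349 (2011), 719--724.

\bibitem[HaLi16]{HL}
Harris, M., and Lin, J., {\it Period relations and special values of Rankin--Selberg $L$-functions.}
arXiv:1608.07527.

\bibitem[Pan94]{Pa}
Panchishkin, A., {\it Motives over totally real fields and $p$-adic $L$-functions.}
Ann. Inst. Fourier 44 (1994), no.~4, 989--1023.

\bibitem[Shi77]{Sh}
Shimura, G., {\it On the periods of modular forms.}
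Math. Ann. 229 (1977), no.~3, 211--221.

\bibitem[Yos01]{Yo}
Yoshida, H., {\it Motives and Siegel modular forms.}
Amer. J. Math. 123 (2001), 1171--1197.

\end{thebibliography}
\end{document}
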